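\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\overleftrightarrow{\Gamma}}
\newcommand{\fw}{\overrightarrow{\gamma}}
\newcommand{\bw}{\overleftarrow{\gamma}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{introresult}{Main results}
\newtheorem*{mainconventions}{Main conventions}

\title{First-return maps of symmetric Birkhoff sections,\\ for all metrics and all multiplicities}
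\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the first-return map of every symmetric Birkhoff section of the geodesic flow of a closed surface. The metric is any Riemannian or reversible Finsler metric, and the negative boundary multiplicities are arbitrary. The map is an explicit pseudo-periodic map composed with one negative Dehn twist for each face cut out by the boundary geodesics. When the multiplicities are equal, the sections are cyclic coverings of a single surface, and each map is a deck transformation composed with twists along lifts of a single family of curves. Marty had treated hyperbolic metrics and multiplicity one, that is, finitely many points of a fibered face. For a filling hyperbolic geodesic that is non-zero in homology, we treat the whole face.
\end{abstract}

\tableofcontents

\section*{Introduction}
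\addcontentsline{toc}{section}{Introduction}

Remove finitely many periodic orbits from a transitive Anosov flow on a closed $3$-manifold. By the work of Thurston~\cite{Thu86} and Fried~\cite{Fri79,Fri82}, the Birkhoff sections with boundary in these orbits, if there are any, correspond to the primitive integral points of the cone over a fibered face. One flow thus carries infinitely many pseudo-Anosov first-return maps, on surfaces of growing complexity. McMullen's Teichm\"uller polynomial~\cite{McM00} encodes all their dilatations. We look for a description of the maps themselves that is uniform over the face.

Marty~\cite{Mar22} found such a description at finitely many points. Let $\Gamma$ be a filling collection of closed geodesics, in general position on an oriented hyperbolic surface, and let $\LG$ be its lift to the unit tangent bundle with both orientations. He showed that the embedded Birkhoff sections with boundary $-\LG$ are copies of one surface, and that their first-return maps are products of the same negative Dehn twists in different orders. We remove the hypotheses on the surface, on the metric and on the position of $\Gamma$, and we let the boundary cover each geodesic any number of times.

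\begin{introresult}
On any closed Riemannian or reversible Finsler surface, the first-return map of a symmetric Birkhoff section is an explicit pseudo-periodic map composed with one negative Dehn twist for each face of $\Gamma$. If all boundary multiplicities equal $-m$, the section is an $m$-fold cyclic covering of a surface $\Sigma_\Gamma$, and the first-return map is
\[
\delta\circ\tau^{-1}_{\tilde\alpha_{\sigma(1)}}\circ\dots\circ\tau^{-1}_{\tilde\alpha_{\sigma(k)}}.
\]
Here $\delta$ is a deck transformation, $\sigma$ is an explicit permutation, and the $\tilde\alpha_i$ are lifts of curves $\alpha_i\subset\Sigma_\Gamma$. The surface $\Sigma_\Gamma$ and the curves $\alpha_i$ depend only on $\Gamma$. When $\Gamma$ is one filling hyperbolic geodesic, non-zero in real homology, this describes every primitive integral point of the fibered cone.
\end{introresult}

The precise statements are Theorems~\ref{thmA}, \ref{thmB}, \ref{thmC} and Corollaries~\ref{corD}, \ref{corE} below.

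The first factorizations of this kind are due to A'Campo~\cite{AC98} and Ishikawa~\cite{Ish04}, for the fibration given by a checkerboard colouring of the faces. Dehornoy and Ozbagci~\cite{DO21} identified that fibration with the one of Birkhoff~\cite{Bir17} and Fried~\cite{Fri83}, under a convexity assumption on the metric. Marty's proof pushes the section along the flow, one face at a time. Ours is topological. As in the theory of divides, we view the disc bundle as a neighbourhood of the surface and of the tangent annuli of $\Gamma$; compare~\cite{IN20}. This presents the complement of $\LG$ as a surgery on a graph manifold, whose fibrations are of the type studied in~\cite{EN85}.

\paragraph{Symmetric Birkhoff sections.}
Let $S$ be a closed connected surface, orientable or not, with a smooth reversible Finsler metric. Let $\phi$ be the geodesic flow on $T^1S$. We give $T^1S$ its usual orientation: two local coordinates on $S$, then the angle measured from the first towards the second. A \textbf{Birkhoff section} is a compact connected immersed surface $\Sigma\subset T^1S$ such that:
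\begin{itemize}
\item $\partial\Sigma$ covers finitely many closed orbits;
\item $\inte\Sigma$ is embedded in their complement and is transverse to $\phi$;
\item for some $T>0$, every orbit segment of length $T$ meets $\Sigma$.
\end{itemize}
The flow coorients $\Sigma$, hence orients it, and defines the first-return map $r_\Sigma$ of $\inte\Sigma$. We write $\tau_\alpha^{-1}$ for the negative (left-handed) Dehn twist along $\alpha$. All formulas for $r_\Sigma$ hold up to isotopy.

Let $\Gamma$ be a finite set of primitive closed geodesics. Each $\gamma\in\Gamma$ lifts to two orbits $\fw$ and $\bw$, and $\LG$ is the union of these orbits. We call $\Sigma$ \textbf{symmetric} if its boundary lies on $\LG$ and
\[
\partial\Sigma=-\sum_{\gamma\in\Gamma}m_\gamma\,(\fw+\bw),\qquad m_\gamma\geq1.
\]
When $S$ is a torus, we also ask that $\Sigma$ have algebraic intersection zero with the fibers of $T^1S$ over $S\setminus\Gamma$. On the other surfaces this is automatic. We call the $m_\gamma$ the multiplicities of $\Sigma$.

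We assume that $\Gamma$ has a multiple point. This only excludes Birkhoff's annuli, bounded by a simple closed geodesic of the sphere or of the projective plane (Remark~\ref{rem:simple}).

\paragraph{Cohomology classes.}
For a closed curve $c$ transverse to $\Gamma$ and a class $h\in H^1(S,\R)$, set
\[
|c|=\sum_\gamma m_\gamma\,\#(c\cap\gamma),\qquad \ell_h(c)=\tfrac12|c|+h(c).
\]
There is a class $\theta_h\in H^1(T^1S\setminus\LG,\R)$ that takes the value $\ell_h(c)$ on the tangent lift of $c$, and every symmetric section is dual to some $\theta_h$ (Lemma~\ref{lem:classes}). We call $h$ \textbf{positive} if $\ell_h(c)>0$ whenever $c$ crosses $\Gamma$. The \textbf{faces} of $\Gamma$ are the components of $S\setminus\Gamma$, and $\Gamma$ is \textbf{filling} if they are discs.

\begin{introtheorem}\label{thmA}
Suppose that $\theta_h$ is a primitive integral class. It is the class of a symmetric Birkhoff section with multiplicities $(m_\gamma)$ if and only if
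\begin{itemize}
\item[(i)] $\Gamma$ is filling and every complete geodesic meets $\Gamma$, and
\item[(ii)] $h$ is positive.
\end{itemize}
\end{introtheorem}

For oriented hyperbolic surfaces and $m_\gamma=1$, this is the classification of Cossarini and Dehornoy~\cite{CD16}. Under (i), the classes of the symmetric sections are the primitive integral points of an open cone of dimension $b_1(S)+\#\Gamma$. Only finitely many have multiplicity one.

\paragraph{Explicit first-return map.}
Let $\Gamma_0$ and $\Gamma_2$ be the sets of vertices and of faces of $\Gamma$. If three branches of $\Gamma$ meet at a point, these sets refer to a fixed small perturbation of $\Gamma$ (Appendix~\ref{app:generic}). Let $C_\gamma$ be an open cylinder with one hole for each passage of $\gamma$ through a vertex.

\begin{introtheorem}\label{thmB}
For every symmetric Birkhoff section $\Sigma$,
\[
r_\Sigma=\rho\circ\tau^{-1}_{\beta_{f_n}}\circ\dots\circ\tau^{-1}_{\beta_{f_1}},
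\]
where $f_1,\dots,f_n$ are the faces in an explicit order, the $\beta_f$ are explicit simple closed curves, and $\rho$ is the following map. The surface $\inte\Sigma$ is the union of an $m_\gamma$-fold cyclic covering of $C_\gamma$ for each $\gamma$, and of $\gcd(m_\gamma,m_{\gamma'})$ annuli for each vertex where $\gamma$ crosses $\gamma'$. On each covering, $\rho$ generates the deck group. It permutes the annuli of each vertex cyclically, and $\rho^{\lcm(m_\gamma,m_{\gamma'})}$ is one negative Dehn twist on each of them.
\end{introtheorem}

So the number of twists does not depend on the section, although $\chi(\Sigma)$ is unbounded. For equal multiplicities, the twisting part of $\rho$ reduces to one Dehn twist for each vertex.

\begin{introtheorem}\label{thmC}
Let $\Gamma$ be filling. There are a surface $\Sigma_\Gamma$ and closed curves $\alpha_x\subset\Sigma_\Gamma$, $x\in\Gamma_0\cup\Gamma_2$, depending only on $\Gamma$, with the following property. If $\Sigma$ is a symmetric Birkhoff section with all multiplicities equal to $m$, then $\inte\Sigma$ is an $m$-fold cyclic covering of $\Sigma_\Gamma$ and
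\[
r_\Sigma=\delta\circ\tau^{-1}_{\tilde\alpha_{x_k}}\circ\dots\circ\tau^{-1}_{\tilde\alpha_{x_1}}.
\]
Here $\delta$ generates the deck group, $\tilde\alpha_x$ is a simple closed lift of $\alpha_x$, and $x_1,\dots,x_k$ is an explicit ordering of $\Gamma_0\cup\Gamma_2$.
\end{introtheorem}

This map is a finite order map composed with a map supported on a subsurface of bounded complexity. That is the shape asked for in the symmetry question of Farb, Leininger and Margalit, see~\cite[Question~6.4]{Hir12}.

For $m=1$ we recover Marty's theorem, and we can say exactly which orders occur. The definition of the curves $\alpha_f$ uses a choice, at each vertex, of two opposite corners called \textbf{even}; the other two are \textbf{odd}. Call an ordering of $\Gamma_0\cup\Gamma_2$ \textbf{admissible} if $v,f,f'$ are distinct and cyclically ordered whenever $f$ contains an even corner and $f'$ an odd corner of the vertex $v$.

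\begin{introcorollary}\label{corD}
Suppose that $\Gamma$ satisfies (i). Up to conjugacy, the first-return maps of the embedded symmetric sections bounded by $-\LG$ are exactly the products $\tau^{-1}_{\alpha_{x_k}}\circ\dots\circ\tau^{-1}_{\alpha_{x_1}}$ for the admissible orderings $x_1,\dots,x_k$.
\end{introcorollary}

Every filling multi-curve in general position is geodesic and satisfies (i) for some Riemannian metric (Appendix~\ref{app:metric}). So all these products do occur.

\begin{introcorollary}\label{corE}
Suppose that $S$ is not a torus, and let $\gamma$ be a primitive closed geodesic that is non-zero in $H_1(S,\R)$. Then Theorem~\ref{thmC} applies to every Birkhoff section with boundary contained in $\fw\cup\bw$. If $S$ is hyperbolic and $\gamma$ is filling, it therefore gives the monodromy at every primitive integral point of the fibered cone of the flow.
\end{introcorollary}

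For a general $\Gamma$ we do not reach the whole face, since sections with non-symmetric or mixed boundary are not treated. In particular, we could not decide whether, for an arbitrary metric, every embedded section with negative boundary has a monodromy that is a product of negative Dehn twists.

\paragraph{Example with one face.}
On a hyperbolic surface of genus $g$, let $\Gamma$ be a chain of $2g$ simple closed geodesics. It has $2g-1$ vertices and one face. A closed curve $c$ crossing a single edge of $\gamma$ satisfies $\ell_h(c)+\ell_h(c^{-1})=m_\gamma$. So there is no symmetric section of multiplicity one, and the theorem of~\cite{Mar22} is empty here. There is a section with all $m_\gamma=2$ and $h=0$. Its class is that of the union of the Birkhoff annuli of $\Gamma$; sections of this kind are the ones built for general Riemannian metrics in~\cite{CKMS22}. By Theorem~\ref{thmB}, its first-return map is $\rho\circ\tau^{-1}_\beta$, where $\rho^2$ is the product of $4g-2$ disjoint negative twists. Every other symmetric section bounded by this chain also needs a single curve $\beta$.

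\section{Cohomology classes of the symmetric sections}\label{sec:classes}

\begin{mainconventions}
We fix $\Gamma$ and positive integers $m_\gamma$. We write $N=T^1S\setminus\LG$, and $\pi\colon T^1S\to S$ for the projection. Curves in $S$ are piecewise smooth and transverse to $\Gamma$, with their corners off $\Gamma$. At a multiple point, intersections are counted once for each branch. A \textbf{crossing} $e\colon f\to f'$ is an edge of $\Gamma$ with a coorientation, going from the face $f$ to the face $f'$. The opposite crossing is $\bar e$.
\end{mainconventions}

In this section we prove Theorem~\ref{thmA}. It is the only place where the metric matters, apart from a sign in Corollary~\ref{corE}.

\subsection{The classes $\theta_h$}

Near $\gamma$ we use coordinates $(s,y)$ with $\gamma=\{y=0\}$, where $y$ may be defined only up to sign. To a tangent vector with components $(\dot s,\dot y)$ we attach the number
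\[
z=y-i\dot y .
\]
It is a transverse coordinate along both $\fw$ and $\bw$. A \textbf{meridian} is a small loop around one of these orbits along which $\arg z$ increases by $2\pi$. It is left-handed for the usual orientation, so a surface with boundary $-m\fw$ has algebraic intersection $m$ with a meridian of $\fw$.

Let $R_\gamma$ be the immersed surface of the unit vectors based on $\gamma$ and transverse to it, cooriented by the flow. We set
\[
\theta_h=\tfrac12\sum_\gamma m_\gamma[R_\gamma]+\pi^*h\ \in H^1(N,\R).
\]
A \textbf{lift} of a closed curve $c$ is a loop in $N$ that projects to $c$ and, wherever $c$ meets $\Gamma$, points to the side that $c$ is entering.

\begin{lemma}\label{lem:classes}
The class $\theta_h$ takes the value $m_\gamma$ on the meridians of $\fw$ and $\bw$, the value $0$ on the fibers over the faces, and the value $\ell_h(c)$ on the lifts of $c$. These loops generate $H_1(N,\Z)$. The class of a symmetric section is of the form $\theta_h$.
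\end{lemma}

\begin{proof}
A meridian crosses $R_\gamma$ twice positively, a fiber misses it, and a lift of $c$ crosses it positively once for each point of $c\cap\gamma$. Killing the meridians in $H_1(N)$ gives $H_1(T^1S)$, and then killing the fibers gives $H_1(S)$. This proves the first two claims.

If $\Sigma$ is symmetric, $[\Sigma]-\theta_0$ vanishes on the meridians, so it comes from $T^1S$. It vanishes on the fiber by assumption if $S$ is a torus. Otherwise the fiber has finite order in $H_1(T^1S)$, so it vanishes there too. Hence it comes from $S$.
\end{proof}

\subsection{Shortening of loops}

The next lemma is Birkhoff's shortening process~\cite{Bir17}. We keep the base point off $\Gamma$, so that the limit cannot fall into $\Gamma$.

\begin{lemma}\label{lem:short}
Every loop $c$ based at $p\notin\Gamma$ is homotopic to a geodesic loop $c'$ based at $p$ with $|c'|\le|c|$. If $c$ lies in a face, then $c'$ and the homotopy can be chosen in that face.
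\end{lemma}

\begin{proof}
Cover $S$ by small convex discs, in which any two points are joined by a unique geodesic and $\Gamma$ is a finite union of separating chords. By reversibility, a geodesic segment in such a disc with endpoints off $\Gamma$ meets each chord at most once, and transversally. So it meets only the chords that separate its endpoints. Replacing a short arc of a loop by such a segment therefore does not increase $|\cdot|$. If the arc avoids $\Gamma$, the replacement is a homotopy in its face, because the chords cut the disc into convex pieces.

Let $\lambda$ be the infimum of the lengths of the loops $c_1$ homotopic to $c$ with $|c_1|\le|c|$. For the second claim, use only homotopies in the face. Take a minimizing sequence $c_j\colon[0,1]\to S$ with constant speeds, converging uniformly to a loop $c'$. Suppose that $d(c'(t),c'(t'))<\lambda(t'-t)$ for a short interval $[t,t']$. Then we replace the corresponding arc of $c_j$ by a segment, after moving its endpoints slightly off $\Gamma$. For large $j$ this gives a competitor shorter than $\lambda$, which is impossible. So $c'$ is a geodesic.

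It passes through $p$, so it is transverse to $\Gamma$. Each of its intersections with $\Gamma$ persists on $c_j$ for large $j$, hence $|c'|\le|c|$. Finally $c'$ is homotopic to $c_j$ for large $j$, in the face when $|c|=0$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $\theta_h$ is the class of a symmetric Birkhoff section $\Sigma$, then (i) and (ii) hold.
\end{proposition}

\begin{proof}
Let $p\notin\Gamma$ be a regular value of $\pi|_\Sigma$. The orbit segment above a geodesic loop of length $\lambda$ based at $p$ meets $\Sigma$ at least $\lambda/T-1$ times, always positively. Closing it with an arc of the fiber over $p$ changes this count by a bounded amount. Hence
\begin{equation}\label{eq:growth}
\ell_h(c')\to+\infty\quad\text{as the length of the geodesic loop $c'$ based at $p$ tends to infinity.}
\end{equation}

Suppose that $c$ crosses $\Gamma$ and $\ell_h(c)\le0$. Then $h(c)<0$, so the powers $c^j$ are pairwise non-homotopic. We may assume that $c$ passes through a point $p$ as above. Lemma~\ref{lem:short} gives geodesic loops $c_j\simeq c^j$ with $\ell_h(c_j)\le j\,\ell_h(c)\le0$. Their lengths are unbounded, which contradicts~\eqref{eq:growth}. This proves (ii).

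Suppose that a face $f$ is not a disc. Its fundamental group is free and non-trivial, so it contains a loop $c$ of infinite order, which we orient so that $h(c)\le0$. Lemma~\ref{lem:short} gives geodesic loops $c_j\subset f$, pairwise non-homotopic in $f$, with $\ell_h(c_j)\le0$. By~\eqref{eq:growth} their lengths are bounded, so a subsequence converges to a geodesic loop at $p$. This limit is transverse to $\Gamma$, hence disjoint from it like the $c_j$. The loops of the subsequence are then eventually homotopic in $f$, a contradiction. So $\Gamma$ is filling.

In particular $\Gamma$ is connected, and each of its curves passes through a multiple point. It follows that
\begin{equation}\label{eq:cross}
\text{a complete geodesic that never crosses $\Gamma$ transversally is disjoint from $\Gamma$.}
\end{equation}
Suppose that a complete geodesic stays in a face $f$. By~\eqref{eq:cross}, all geodesics in the closure of its orbit avoid $\Gamma$, so the orbit stays in a compact subset of $T^1f$. The class $[\Sigma]$ vanishes on the solid torus $T^1f$. So there is a locally constant function on $T^1f\setminus\Sigma$ that jumps by one across $\Sigma$. It is bounded on compact subsets of $T^1f$ and unbounded along our orbit, a contradiction.
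\end{proof}

\begin{remark}\label{rem:simple}
The proof that $\Gamma$ is filling does not use the existence of a multiple point. So if $\Gamma$ has none, it is one simple closed curve on the sphere or the projective plane.
\end{remark}

\subsection{Construction of the sections}

\begin{lemma}\label{lem:weights}
Suppose that $\Gamma$ is filling, $h$ is positive and $\theta_h$ is integral. There are \textbf{weights} $w(e)>0$ and distinct \textbf{times} $t_f\in(0,1)$ such that:
\begin{itemize}
\item for every closed curve $c$ avoiding the vertices, $\ell_h(c)$ is the sum of the weights of its successive crossings;
\item $w(e)\equiv t_{f'}-t_f \pmod 1$ for every crossing $e\colon f\to f'$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent $h$ by a cocycle on the cell complex dual to $\Gamma$, and set $w_0(e)=m_\gamma/2+h(e)$ for $e$ on $\gamma$. The faces and crossings form a finite directed graph whose cycles have positive $w_0$-weight. For small $\varepsilon>0$ they also have positive $(w_0-\varepsilon)$-weight. Let $d(f)$ be the least $(w_0-\varepsilon)$-weight of a path from a fixed face to $f$. Then $w(e)=w_0(e)+d(f)-d(f')\geq\varepsilon$ has the first property.

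All cycles have integer weight, so $w$ is a coboundary modulo $1$. This gives the times. Perturbing $d$ makes them distinct, and adding a constant makes them non-zero.
\end{proof}

Applying the first property to small loops gives two relations:
\begin{equation}\label{eq:rel}
\begin{gathered}
w(e)+w(\bar e)=m_\gamma\quad\text{for $e$ on $\gamma$},\\
\text{the two ways around a double point, from a corner to the opposite one, have equal weight.}
\end{gathered}
\end{equation}
When all $m_\gamma=1$, the crossings with $t_{f'}<t_f$ form an acyclic Eulerian coorientation in the sense of~\cite{CD16,Mar22}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop:nec} gives one direction. For the other we use the averaging argument of Schwartzman and Fried~\cite{Sch57,Fri82}. Assume (i) and (ii). By~\eqref{eq:cross} and compactness, there is $T_0$ such that every geodesic segment of length $T_0$ crosses $\Gamma$ transversally.

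Let $\overline N$ be the compact manifold obtained by replacing each point of $\LG$ with its circle of normal directions. The flow extends smoothly to $\overline N$ and permutes these circles, preserving their orientations. Represent $\theta_h$ by a closed $1$-form $\omega$ on $\overline N$ which, near each boundary torus, is the sum of $\frac{m_\gamma}{2\pi}\,d\arg z$ and of a smooth form on $T^1S$. Then $\omega$ is positive on the circles of normal directions.

For each face $f$, the form $\omega$ has a primitive on $T^1f$. This primitive is bounded, since near a point of $\LG$ each local piece of $T^1f$ lies on one side of $\{y=0\}$, where $\arg z$ varies by at most $\pi$. Along the vectors pointing across a crossing $e$, the two adjacent primitives differ by a constant. These constants have the same sums along cycles as the weights, so they differ from the weights by a coboundary. Hence the integral of $\omega$ over a generic orbit segment is the sum of the weights of its crossings, up to a bounded error.

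So for $T$ large, this integral is at least $1$ on generic segments of length $T$. By continuity the same holds for all orbit segments of length $T$ in $\overline N$. The form $\frac1T\int_0^T\phi_t^*\omega\,dt$ is then closed, cohomologous to $\omega$, positive on the flow, and positive on the circles of normal directions. Its primitive is a fibration $\overline N\to\R/\Z$. A fiber is connected because $\theta_h$ is primitive. It is transverse to the flow and meets every orbit in bounded time. Its boundary is transverse to the circles of normal directions, so its image in $T^1S$ is immersed. The multiplicities are the values of $\theta_h$ on the meridians. When they all equal $1$, the boundary meets each circle once and the section is embedded.
\end{proof}

\section{Representation of $T^1S$ by a plumbing}\label{sec:plumbing}

In this section $\Gamma$ is any filling multi-curve in general position, and no metric is used. We fix $h$, weights and times as in Lemma~\ref{lem:weights}. Our goal is to build a fibration of $N$ in the class $\theta_h$ and to compute its monodromy.

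\subsection{The graph manifold}

Choose a closed neighbourhood $U$ of $\Gamma$ made of flat pieces, glued isometrically along whole sides. Each vertex has a square $[-1,1]^2$ in which $\Gamma$ is the union of the axes. Each edge has a rectangle $[0,1]\times[-1,1]$ in which $\Gamma$ is the midline. The rest of $S$ consists of one disc $D_f$ in each face. We use these flat coordinates as $(s,y)$.

Let $B\subset TS$ be the bundle of unit balls of a continuous norm that equals $\max(|\dot s|,|\dot y|)$ over $U$. Rescaling identifies $\partial B$ with $T^1S$, and $\{z=0,\ \dot s=\pm1\}$ with $\LG$. Let $Y$ be the boundary of the $4$-manifold $B|_U$. It is the union of $(\partial B)|_U$ and of the solid tori $V_f=B|_{\partial D_f}$. Let $c_f$ be the core of $V_f$, that is, the curve $\partial D_f$ in the zero section. We obtain $T^1S$ from $Y$ by replacing each $V_f$ with $(\partial B)|_{D_f}$. In other words:
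\begin{equation}\label{eq:surgery}
\begin{gathered}
T^1S\text{ is obtained from $Y$ by surgery on the curves }c_f,\\
\text{framed by vector fields that do not vanish on }D_f .
\end{gathered}
\end{equation}

We now describe $Y\setminus\LG$. Write $\|z\|=\max(|\mathrm{Re}\,z|,|\mathrm{Im}\,z|)$ and $\square=\{\|z\|\le1\}$. Over the band of $U$ that follows $\gamma$, the manifold $B$ is a bundle with fiber $\square\ni z$ over the annulus $\{|\dot s|\le1\}\subset T\gamma$. Over the square of a vertex $v$ it is $\square\times\square$, with coordinates $z_j=y_j-i\dot y_j$ for $j=1,2$. Each $z_j$ is the fiber coordinate of one branch and the base coordinate of the other. So $B|_U$ is a plumbing.

Cut $Y\setminus\LG$ along the tori $T_v=\partial\square\times\partial\square$. We get one piece $Y_\gamma$ for each $\gamma$. It consists of the points with $\|z\|=1$ over the edges of $\gamma$, and of the points with $|\dot s|=1$ and $z\ne0$ over its whole band. The map
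\[
(s,\dot s,z)\longmapsto(s,\dot s/\|z\|)
\]
makes $Y_\gamma$ a circle bundle, with fibers oriented by $\arg z$. Its base $C_\gamma$ is the cylinder $T\gamma$ minus one open square for each passage of $\gamma$ through a vertex.

We glue the pieces back after inserting a product $T_v\times[0,1]$ at each vertex, and call the result $G$. It is homeomorphic to $Y\setminus\LG$. On $T_v\times[0,1]$ we use the coordinates
\[
a=\tfrac1{2\pi}\arg z_1,\qquad b=\tfrac1{2\pi}\arg z_2,\qquad u\in[0,1].
\]
The side $u=0$ is glued to the piece of the first branch $\{y_1=0\}$, whose fibers are the $a$-circles. The side $u=1$ is glued to the piece of the second branch, whose fibers are the $b$-circles.

The four corners at $v$ are the points of $\{0,\frac12\}^2\subset T_v$. The curve $c_f$ is made of one arc $\{z=\pm1,\ \dot s=0\}$ for each side of $f$ and one segment $\{P\}\times[0,1]$ for each corner $P$ of $f$. Over a point of an edge, the points $z=\pm1$ cut the fiber into two half-circles. Along each of them $y$ changes sign, with $\dot y$ pointing in the direction of motion. So the two half-circles correspond to the two crossings of the edge.

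\paragraph{Orientations.}
To compute signs we use the \textbf{complex orientation} of $TS$, given by $(z_1,z_2)$. It is opposite to the orientation $(y_1,y_2,\dot y_1,\dot y_2)$, which induces the usual orientation of $T^1S$. So a twist that is right-handed for the complex orientation is negative for the usual one.

\subsection{Fibration of the graph manifold}

\begin{lemma}\label{lem:Theta}
There are a continuous map $\Theta\colon G\to\R/\Z$ and a flow $\psi$ on $G$ with $\Theta\circ\psi_t=\Theta+t$, such that:
\begin{itemize}
\item $\Theta=t_f$ on $c_f$, and $\Theta$ increases by $w(e)$ along the half-circles of the crossing $e$;
\item on $Y_\gamma$, the orbits of $\psi$ are the fibers, and they have period $m_\gamma$;
\item on $T_v\times[0,1]$, the map $\Theta$ does not depend on $u$ and is strictly increasing in $a$ and in $b$, and the orbits of $\psi$ are the lines of direction $(1-u,u)$ in the tori $T_v\times\{u\}$.
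\end{itemize}
\end{lemma}

\begin{proof}
Consider the grid with vertices $\frac12\Z^2$ in the universal cover of $T_v$. Each of its edges covers a half-circle, so it has a weight. By the second relation of~\eqref{eq:rel}, there is a function on $\frac12\Z^2$ whose increments along the edges are these weights. By Lemma~\ref{lem:weights} we can make it congruent to $t_f$ at the corners of $f$. Extend it bilinearly on each square of the grid. The result is strictly increasing in both variables, and it descends to $\Theta$ on $T_v\times[0,1]$.

Over each edge of $\gamma$, extend $\Theta$ so that it is affine in $\arg z$ on each half-circle, with increment $w(e)$. This agrees with the definition at both ends of the edge. The edges and the boundaries of the holes form a spine of $C_\gamma$. We extend $\Theta$ to $Y_\gamma$ by lifting a deformation retraction onto this spine to the circle bundle. On every fiber, $\Theta$ is strictly increasing, with total increment $m_\gamma$ by~\eqref{eq:rel}.

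The fibers and the lines of direction $(1-u,u)$ form a foliation of $G$ along which $\Theta$ is strictly increasing. Parametrizing the leaves by $\Theta$ gives $\psi$.
\end{proof}

So $\Theta$ is a fibration, with fiber $F=\Theta^{-1}(0)$ and monodromy $\rho=\psi_1|_F$.

\begin{lemma}\label{lem:rho}
The pair $(F,\rho)$ is as described in Theorem~\ref{thmB}. For the complex orientation, the fibers of $\Theta$ in $T_v\times[0,1]$ are oriented by $(b,u)$.
\end{lemma}

\begin{proof}
Every fiber of $Y_\gamma$ meets $F$ in $m_\gamma$ points, which $\rho$ permutes cyclically. This gives the coverings.

On the piece of the first branch near $T_v$, the outward direction of $B|_U$ is that of $\|z_1\|$. So this piece is oriented by $(a,\|z_2\|,b)$. Since $u$ increases as $\|z_2\|$ decreases, $T_v\times[0,1]$ is oriented by $(u,a,b)$. As $\Theta$ increases with $a$, its fibers are oriented by $(b,u)$.

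Let $m_1,m_2$ be the multiplicities of the two branches, with greatest common divisor $d$ and least common multiple $l$. On $T_v$ the map $\Theta$ has degrees $m_1$ in $a$ and $m_2$ in $b$, and is strictly increasing in both. So $F\cap T_v$ consists of $d$ circles of class $(-m_2/d,\,m_1/d)$. The corresponding annuli are permuted cyclically by $\rho$. The map $\psi_l$ moves points by $(l/m_1,0)$ when $u=0$ and by $(0,l/m_2)$ when $u=1$. The difference of these two vectors is $(-m_2/d,\,m_1/d)$. So $\rho^l$ fixes the boundary of each annulus, and makes a transverse arc turn once in the direction of increasing $b$ as $u$ goes from $0$ to $1$. For the orientation $(b,u)$ this is a right-handed twist.
\end{proof}

\subsection{Surgery along the faces}

Number the faces so that $t_{f_1}<\dots<t_{f_n}$. The curve $c_f$ is a simple closed curve in the fiber $\Theta^{-1}(t_f)$. We set
\[
\beta_f=\psi_{-t_f}(c_f)\subset F.
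\]

\begin{proposition}\label{prop:surgery}
The manifold $N$ is obtained from $G$ by cutting along each fiber $\Theta^{-1}(t_f)$ and regluing with a negative Dehn twist along $c_f$. The resulting fibration of $N$ has class $\theta_h$, fiber $F$ and monodromy $\rho\circ\tau^{-1}_{\beta_{f_n}}\circ\dots\circ\tau^{-1}_{\beta_{f_1}}$.
\end{proposition}

\begin{proof}
We compare the surgery framing of~\eqref{eq:surgery} with the framing of $c_f$ by its fiber. The latter is given by the push-off $\psi_\varepsilon(c_f)$, which we read as a vector field along $\partial D_f$. Over an edge, $\psi$ moves the point $z=\pm1$ to a vector pointing towards the edge, that is, out of $D_f$. At a corner, the directions $(1-u,u)$ interpolate between the outward normals of the two sides, through outward vectors. So the fiber framing is the outward normal field of $D_f$.

Take polar coordinates $(r,\varphi)$ on $D_f$, and let $(\xi_1,\xi_2)$ be the Cartesian components of a tangent vector. The complex orientation is $(-r,\varphi,\xi_1,\xi_2)$, and $-\partial_r$ points out of $B|_U$. So $V_f$ is oriented by $(\varphi,\xi_1,\xi_2)$. The outward normal $(\cos\varphi,\sin\varphi)$ makes one positive turn with respect to a constant vector field. Hence the surgery has coefficient $-1$ with respect to the fiber framing. Such a surgery amounts to regluing the fiber with a right-handed twist along the curve; see~\cite[Section~8.2]{GS99}. For the usual orientation the twist is negative.

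To go once around the new fibration, we follow $\psi$ and apply the twist along $c_f$ at time $t_f$. Conjugating each twist back to $F$ by $\psi$ gives the formula for the monodromy.

The new fibration agrees with $\Theta$ outside the solid tori $V_f$. It has degree $m_\gamma$ on the meridians. It has degree $0$ on the fibers of $T^1S$ over $\partial D_f$, which bound discs in $V_f$. A cycle of crossings $e_1,\dots,e_j$ is followed by a lift made of the middle parts of the corresponding half-circles, joined by paths in the tori $\partial V_f$. In $G$ this lift is homotopic to a union of half-circles and arcs of the curves $c_f$. So the degree on it is $\sum w(e_i)$, which is the value of $\theta_h$. By Lemma~\ref{lem:classes}, the class of the fibration is $\theta_h$.
\end{proof}

\section{Explicit first-return map}\label{sec:return}

We now return to Birkhoff sections. We first prove Theorem~\ref{thmB}, then build the common model and prove Theorem~\ref{thmC} and the two corollaries.

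\subsection{Arbitrary multiplicities}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $[\Sigma]=\theta_h$. By Proposition~\ref{prop:nec}, $\Gamma$ is filling and $h$ is positive. By Lemma~\ref{lem:generic} we may assume that $\Gamma$ is in general position, since from now on we only use that $\inte\Sigma$ is a fiber of a fibration of $N$. Indeed, the flow identifies $N$ with the mapping torus of $r_\Sigma$. Proposition~\ref{prop:surgery} gives a second fibration of $N$ in the same primitive class, with fiber $F$ and $\chi(F)<0$.

That the two monodromies agree is classical, and we recall why. Both fibers have fundamental group $\ker\theta_h\subset\pi_1(N)$. Both monodromies induce on it the outer automorphism given by conjugating with an element of $\theta_h$-value $1$. A boundary loop of either surface is a simple essential curve of $\theta_h$-value $0$ on a torus around a component of $\LG$. So the isomorphism $\pi_1(\Sigma)\simeq\pi_1(F)$ sends boundary loops to boundary loops, and it is induced by a homeomorphism~\cite[Theorem~13.1]{Hem76}. This homeomorphism preserves the orientations, because both surfaces have negative boundary. It conjugates the monodromies up to homotopy, hence up to isotopy~\cite[Chapter~1]{FM12}. Proposition~\ref{prop:surgery} and Lemma~\ref{lem:rho} finish the proof.
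\end{proof}

\subsection{Equal multiplicities and the common model}

Fix the coordinates $(y_1,y_2)$ at each vertex. A corner is even if $y_1y_2>0$ there, and odd otherwise. We represent the corners by the following points $(a,b)$ of $\R^2$:
\begin{equation}\label{eq:points}
\text{even: }(0,0),\ (\tfrac12,-\tfrac12);\qquad\text{odd: }(\tfrac12,0),\ (0,\tfrac12).
\end{equation}

\begin{definition}
For each vertex $v$, take an annulus $A_v=\R/\Z\times[0,1]$ with coordinates $(\vartheta,u)$. Glue $(\vartheta,0)$ to the point $b=\vartheta$ on the boundary of the hole of the first branch. Glue $(\vartheta,1)$ to the point $a=-\vartheta$ on the boundary of the hole of the second branch. The union of the $C_\gamma$ and the $A_v$ is the surface $\Sigma_\Gamma$.

The curve $\alpha_v$ is the core of $A_v$. The curve $\alpha_f$ follows the sides of $f$ in the zero sections of the cylinders $T\gamma$. At a corner represented by $(a,b)$ in~\eqref{eq:points}, it crosses $A_v$ along the segment $\vartheta=(1-u)b-ua$.
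\end{definition}

So $\alpha_f$ crosses $A_v$ straight at an even corner, and with half a turn at an odd corner.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By the proof of Theorem~\ref{thmB}, it is enough to compute the monodromy of the fibration of Proposition~\ref{prop:surgery}.

Fix a vertex $v$, and let $Z=\R^2/\Z(1,-1)$, an infinite cyclic covering of $T_v$. Since both multiplicities equal $m$, the map $\Theta$ lifts to $\tilde\Theta\colon Z\to\R$. The function
\[
\vartheta=(1-u)b-ua
\]
is well defined modulo $1$ on $Z\times[0,1]$, and is constant on the lines of direction $(1-u,u)$. So $(\vartheta,u,\tilde\Theta)$ identifies $Z\times[0,1]$ with $A_v\times\R$, and $\psi$ with the translation flow. The deck transformation $(a,b)\mapsto(a-1,b)$ becomes
\[
(\vartheta,u,t)\longmapsto(\vartheta+u,\,u,\,t-m).
\]
Hence, for any real number $t_v$, the piece $T_v\times[0,1]$ is $A_v\times[t_v,t_v+m]$ with its top glued to its bottom by $(\vartheta,u)\mapsto(\vartheta+u,u)$. By the orientation given in Lemma~\ref{lem:rho}, this map is the negative Dehn twist along $\alpha_v$.

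We now choose $t_v$. In $Z$, each odd point of~\eqref{eq:points} is reached from each even point by one step $(\frac12,0)$ or $(0,\frac12)$. Along such a step $\tilde\Theta$ increases by a weight, which lies in $(0,m)$. So the values $p_1,p_2$ of $\tilde\Theta$ at the even points and $q_1,q_2$ at the odd points satisfy $0<q_j-p_i<m$. We can therefore choose $t_v$ with
\begin{equation}\label{eq:window}
t_v<p_i<q_j<t_v+m\qquad\text{for all }i,j .
\end{equation}
This is the key point: the same four points~\eqref{eq:points} fit in one period, whatever the weights are. We also make all the times $t_x$, $x\in\Gamma_0\cup\Gamma_2$, distinct and non-zero modulo $1$.

Let $G'$ be obtained from $G$ by gluing the top of each $A_v\times[t_v,t_v+m]$ to its bottom by the identity instead. The map $\Theta$ and the flow $\psi$ descend to $G'$, and there every orbit has period $m$. So $G'$ is a principal $\R/m\Z$-bundle, and its base is $\Sigma_\Gamma$. The fiber $F'=\Theta^{-1}(0)\subset G'$ is an $m$-fold cyclic covering of $\Sigma_\Gamma$, whose deck group is generated by $\delta=\psi_1$. By~\eqref{eq:window}, the curves $c_f$ avoid the annuli $A_v\times\{t_v\}$ and project onto the curves $\alpha_f$. Let $c_v=\alpha_v\times\{t_v\}$.

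By Proposition~\ref{prop:surgery}, $N$ is obtained from $G'$ by inserting a negative twist along $c_x$ in the fiber $\Theta^{-1}(t_x)$, for each $x\in\Gamma_0\cup\Gamma_2$. Take the representatives of the $t_x$ in $(0,1)$, and list the elements $x_1,\dots,x_k$ by increasing time. The curve $\tilde\alpha_x=\psi_{-t_x}(c_x)\subset F'$ is a simple closed lift of $\alpha_x$. The monodromy is $\delta\circ\tau^{-1}_{\tilde\alpha_{x_k}}\circ\dots\circ\tau^{-1}_{\tilde\alpha_{x_1}}$.
\end{proof}

\subsection{Comparison of the different sections}

\begin{proof}[Proof of Corollary~\ref{corD}]
For $m=1$ we have $F'=\Sigma_\Gamma$ and $\delta=\mathrm{id}$. The inequalities~\eqref{eq:window} say that the ordering by the times is admissible.

Conversely, take an admissible ordering, and choose times $t_x\in(0,1)$ that increase along it. The two sides of an edge lie in distinct faces, since one is even and the other odd at an end of the edge. For $e\colon f\to f'$, let $w(e)\in(0,1)$ be congruent to $t_{f'}-t_f$. Then $w(e)+w(\bar e)=1$.

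At a vertex $v$, let $p_1,p_2$ and $q_1,q_2$ be the representatives in $(t_v,t_v+1)$ of the times of the even and of the odd corners. Admissibility gives $p_i<q_j$. So the total weight of a small loop around $v$ is
\[
(q_1-p_1)+(p_2+1-q_1)+(q_2-p_2)+(p_1+1-q_2)=2 .
\]
Hence $w-\frac12$ is a cocycle on the dual complex. Let $h$ be its class. Then $\ell_h$ is computed by the weights $w$, so $h$ is positive and $\theta_h$ is integral. The class $\theta_h$ is primitive because it takes the value $1$ on a meridian. Theorem~\ref{thmA}, together with Lemma~\ref{lem:generic} if $\Gamma$ was perturbed, gives an embedded section in this class. Our weights and times satisfy Lemma~\ref{lem:weights} and~\eqref{eq:window}. So the proof of Theorem~\ref{thmC}, run with these choices, gives the prescribed product.
\end{proof}

\begin{remark}
For $m=1$, the flow $\psi$ turns once around the meridians of $\LG$, and the twists have compact support. So the product is also the monodromy, relative to the boundary, of an open book with binding $\LG$. Its page is isotopic to $\Sigma$, because an incompressible surface homologous to a fiber is isotopic to it~\cite[Theorem~4]{Thu86}.
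\end{remark}

\begin{proof}[Proof of Corollary~\ref{corE}]
Write $\partial\Sigma=-m\fw-m'\bw$ with $m,m'\in\Z$. Projecting to $S$ gives $(m-m')[\gamma]=0$, so $m=m'$. The geodesic flow is the Reeb flow of a contact form $\kappa$, and $\kappa\wedge d\kappa$ is negative for the usual orientation. So $d\kappa$ is negative on $\inte\Sigma$, and Stokes' formula gives $-2m\,\mathrm{length}(\gamma)<0$. Thus $m\geq1$ and $\Sigma$ is symmetric. Since $b_1(S)>0$, Remark~\ref{rem:simple} shows that $\gamma$ has a multiple point. So Theorem~\ref{thmC} applies.

In the hyperbolic case, a filling geodesic satisfies (i), so such sections exist by Theorem~\ref{thmA}. Their classes are all the primitive integral points of a fibered cone, by Fried's theorem~\cite{Fri79}.
\end{proof}

\appendix

\section{Reduction to general position}\label{app:generic}

Let $\Gamma$ be a filling collection of closed geodesics. Its branches always cross transversally. Choose disjoint small discs around the points where three or more branches meet. Let $\Gamma'$ be a generic $C^1$-small perturbation of $\Gamma$ supported in these discs. In each disc, any two branches still cross exactly once.

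\begin{lemma}\label{lem:generic}
The multi-curve $\Gamma'$ is filling, and a class $h$ is positive for $\Gamma'$ if and only if it is positive for $\Gamma$. An isotopy of $T^1S$ carries $\LG$ to the lift of $\Gamma'$, and carries $\theta_h$ to the class defined by $\Gamma'$ and $h$.
\end{lemma}

\begin{proof}
No tangency appears during the perturbation, so the lifts move by an isotopy. The surfaces $R_\gamma$ move continuously with them, which gives the claim on $\theta_h$. The branches cut each disc into discs, each meeting the boundary circle in at most one arc. So the faces of $\Gamma'$ are the old faces and some new small polygons.

Positivity only has to be tested on curves with $h(c)\neq0$. Such a curve is not contractible, so it crosses both multi-curves and is not contained in a disc. On the boundary of a disc with $j$ branches, the endpoints of the branches appear in the cyclic order $1,\dots,j,1,\dots,j$. So any two points of this circle are joined by an arc of the circle that meets each branch at most once. That arc meets only the branches separating the two points. We can thus push $c$ out of the discs without increasing $|c|$, for $\Gamma$ as well as for $\Gamma'$. Outside the discs the two multi-curves agree.
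\end{proof}

\section{A metric for a given multi-curve}\label{app:metric}

\begin{proposition}
Let $\Gamma\subset S$ be a filling multi-curve in general position, with at least one vertex. There is a Riemannian metric for which $\Gamma$ is geodesic and satisfies (i).
\end{proposition}

\begin{proof}
Tile $S$ by flat unit squares, one for each vertex, with $\Gamma$ as the union of their midlines. A face with $j$ corners is then a bounded part of the cone $dr^2+(jr/4)^2\,d\varphi^2$. Near $r=0$, replace $jr/4$ by a function $g(r)$ with $g'>0$ and $g(r)=r$ for very small $r$. The metric is now smooth, and $\Gamma$ is still geodesic. On the closed face, the Hessian $dr^2+r\,g\,g'\,d\varphi^2$ of $r^2/2$ is positive definite. As $r$ is bounded on the face, no complete geodesic stays in it.
\end{proof}

\end{document}
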